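# Volterra formulation of the spinless Salpeter equation and inverse scattering at fixed energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known integral forms of the spinless Salpeter equation are of Fredholm type and change with the angular momentum. We replace them, for arbitrary masses, by Volterra equations which do not contain the angular momentum and whose iteration converges for any strength of the potential. The first gives the bound states of all partial waves at once. The second gives scattering states. With it we prove that the phase shifts at a single energy determine a central potential of finite range.

## I. INTRODUCTION

Much of what is known about the radial Schrödinger equation comes from writing it as a Volterra equation. The iteration then converges for any coupling, and the triangular structure is the basis of inverse scattering theory. No such structure is apparent in the spinless Salpeter equation (SSE),

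$$\left(\sqrt{\vec p^{\,2}+m_1^2}+\sqrt{\vec p^{\,2}+m_2^2}+V(r)\right)\Psi=E\,\Psi ,\tag{1}$$

where $m_1\ge m_2\ge0$ and $\hbar=c=1$, because its kinetic energy couples every distance to all the others.

Integral forms of Eq. (1) were given by Nickisch, Durand and Durand [1] and by Brau [2] (see Refs. [3,4] for later work on bound and scattering states). In these forms the integral runs over all distances, and the kernel changes with the angular momentum $l$. For unequal masses the kernel of Ref. [2] contains a differential operator, and the second, Klein–Gordon-like, form of that paper is not available.

The lack of a triangular structure is also felt in the inverse problem. For the Schrödinger equation, the phase shifts at one energy determine a potential of finite range [5–7]. For square-root and fractional kinetic energies, the uniqueness theorems known to us either use arbitrarily large energies [8–11] or recover only the asymptotic expansion of the potential at infinity [12].

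We show that the SSE is triangular in the variable $s$ which is Laplace conjugate to $l+\frac12$. This variable is familiar from Regge theory, and Faraut and Viano [13] used it to diagonalize Volterra kernels in the Bethe–Salpeter equation. Transformation kernels independent of $l$ are also classical for the Schrödinger equation [5,6,14]. What is new here is their construction for the square-root operator, and the spectral and inverse results that follow.

Section II contains the two Volterra equations. The inverse problem is treated in Sec. III, and the results are collected in Sec. IV. The longer proofs are in two appendices.

## II. VOLTERRA EQUATION FORMULATION

The potential is real and central, $M=m_1+m_2$, and $C$ denotes various constants. For $\lambda>0$ we set

$$h_\lambda=-\frac{d^2}{dr^2}+\frac{\lambda^2-1/4}{r^2},\qquad T_\lambda=\sum_{i=1,2}\sqrt{h_\lambda+m_i^2},\qquad H_\lambda=T_\lambda+V,\tag{2}$$

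where $h_\lambda$ is the Friedrichs operator on $L^2(0,\infty)$. For $\Psi=r^{-1}u(r)Y_{lm}$, Eq. (1) reads $H_\lambda u=Eu$ with $\lambda=l+\frac12$. We write $x=\ln r$, $x'=\ln r'$ and

$$d=|x-x'|,\qquad \sigma^2=2rr'\cosh s-r^2-r'^2=2rr'(\cosh s-\cosh d).\tag{3}$$

Since $\sigma^2=(r\sinh s)^2-(r\cosh s-r')^2$, the function $J_0(\mu\sigma)$ is the Riemann function of the two-dimensional Klein–Gordon equation. It is annihilated by $\partial_s^2-\partial_x^2+\mu^2r^2$ and equals 1 on the characteristics $s=\pm(x-x')$. Hence

$$\tfrac12\,\theta(s-d)\,J_0(\mu\sigma)\qquad\text{and}\qquad-\tfrac12\,\theta(x-x'-|s|)\,J_0(\mu\sigma)$$

are fundamental solutions of this operator. A Laplace transformation in $s$ turns the operator into $\lambda^2-\partial_x^2+\mu^2r^2=r^{3/2}(h_\lambda+\mu^2)r^{1/2}$.

For $\mu>0$ and $\operatorname{Re}\lambda>0$, the transform of the first solution decays as $d\to\infty$. This gives the classical formula

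$$\frac12\int_d^\infty e^{-\lambda s}J_0(\mu\sigma)\,ds=\left(-\partial_x^2+\mu^2e^{2x}+\lambda^2\right)^{-1}(x,x')=I_\lambda(\mu r_<)K_\lambda(\mu r_>).\tag{4}$$

Multiplied by $\sqrt{rr'}$, it is the kernel of $(h_\lambda+\mu^2)^{-1}$.

The second solution, with $\mu=ik$, gives the Green function of $h_\lambda-k^2$ which vanishes for $r<r'$. Thus, for $r>r'$,

$$-\frac{\sqrt{rr'}}2\int_{-d}^{d}e^{-\lambda s}J_0\big(k\sqrt{-\sigma^2}\big)\,ds=\frac{\hat n(kr)\hat\jmath(kr')-\hat\jmath(kr)\hat n(kr')}{k},\tag{5}$$

where $\hat\jmath(y)=\sqrt{\pi y/2}\,J_\lambda(y)$ and $\hat n(y)=-\sqrt{\pi y/2}\,Y_\lambda(y)$.

### A. First form

Let $\omega_i=\sqrt{p^2+m_i^2}$, and let a bar denote the uniform average over $m^2\in[m_2^2,m_1^2]$. Then

$$\frac1{\omega_1+\omega_2}=\overline{\frac1{2\sqrt{p^2+m^2}}},\qquad \frac1{2\sqrt{p^2+m^2}}=\frac1\pi\int_m^\infty\frac{\mu\,d\mu}{\sqrt{\mu^2-m^2}\,(p^2+\mu^2)}.\tag{6}$$

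We insert Eq. (4) and use $\int_m^\infty\mu(\mu^2-m^2)^{-1/2}J_0(\mu\sigma)\,d\mu=\cos(m\sigma)/\sigma$ [15, Eq. 6.554.3]. The same integral with a finite upper limit is bounded by $m+C/\sigma$, so dominated convergence justifies the exchange of integrations. We obtain

$$T_\lambda^{-1}(r,r')=\int_0^\infty e^{-\lambda s}g(r,r';s)\,ds,\qquad g=\frac{\sqrt{rr'}}{2\pi\sigma}\;\overline{\cos m\sigma}\;\theta(s-d).\tag{7}$$

The bar can be dropped for equal masses. Otherwise

$$\overline{\cos m\sigma}=\frac{2\big[\cos m\sigma+m\sigma\sin m\sigma\big]_{m=m_2}^{m=m_1}}{(m_1^2-m_2^2)\,\sigma^2}.\tag{8}$$

One elementary function therefore generates the kernels of all partial waves. As a check, take equal masses and $l=0$, and use $\sigma$ as the integration variable. Then $2\pi T_{1/2}^{-1}$ becomes

$$\int_0^\infty\left[\frac{\cos m\sigma}{\sqrt{\sigma^2+(r-r')^2}}-\frac{\cos m\sigma}{\sqrt{\sigma^2+(r+r')^2}}\right]d\sigma=K_0(m|r-r'|)-K_0\big(m(r+r')\big),$$

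which is the kernel $\mathcal G_0$ of Refs. [1,2].

Products of Laplace transforms correspond to convolutions. The resolvent equations of all partial waves thus lead to the single equation

$$U(r,r';s)=g(r,r';s)+\int_0^s dt\int_0^\infty d\rho\;g(r,\rho;s-t)\,\big(E-V(\rho)\big)\,U(\rho,r';t).\tag{9}$$

*The iteration of Eq. (9) converges for every $E$ and every $V$ which is locally bounded on $(0,\infty)$.*

Indeed, $2(\cosh s-\cosh d)\ge s^2-d^2$ for $s>d$, so that

$$|g|\le\gamma,\qquad\gamma=\frac{\theta(s-d)}{2\pi\sqrt{s^2-d^2}}.$$

Because of the step functions, every intermediate distance $\rho$ satisfies $|\ln(\rho/\sqrt{rr'})|\le s/2$. Let $\Omega$ be the supremum of $\rho|E-V(\rho)|$ on this interval. In the variables $s\pm(x-x')$ the function $\gamma$ factorizes, and its convolution powers are products of beta integrals. The term with $n$ factors $g$ is therefore bounded by

$$\frac{2\,\Omega^{n-1}(s^2-d^2)^{n/2-1}}{4^n\,\Gamma(n/2)^2}\,\theta(s-d).\tag{10}$$

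These bounds are summable. They also show that the solution is unique among functions which are $O(\gamma)$ on bounded sets of $(x,x',s)$.

We now recover the spectrum from $U$. Assume in addition that $E$ is real and

$$V(r)\ge-\frac\kappa r-C,\qquad0\le\kappa<\frac4\pi,\qquad E<M+\liminf_{r\to\infty}V(r).\tag{11}$$

The value $4/\pi$ is the critical Coulomb coupling [16]. These conditions cover the subcritical Coulomb potential below threshold, and the subcritical Coulomb-plus-linear potential at every energy. For a real continuous $f$ with compact support in $(0,\infty)$, put

$$\Phi_f(s)=\int_0^s dt\iint f(r)\,U(r,r';t)\,f(r')\,dr\,dr'.\tag{12}$$

Fix $\lambda_0$ with $\pi\kappa/8<\lambda_0<\frac12$. The following statement is proved in Appendix A.

*There are only finitely many values $\lambda_1,\lambda_2,\ldots$ of $\lambda>\lambda_0$ for which $E$ is an eigenvalue of $H_\lambda$. The corresponding eigenspaces have real bases $u_{nj}$, independent of $f$, such that*

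$$\Phi_f(s)=\sum_{n\ge1} e^{\lambda_ns}\sum_j\langle f,u_{nj}\rangle^2+O(e^{\lambda_0s}),\qquad s\to\infty.\tag{13}$$

*For every other $\lambda>\lambda_0$,*

$$\langle f,(H_\lambda-E)^{-1}f\rangle=\lambda\int_0^\infty e^{-\lambda s}\,\Phi_f(s)\,ds,\tag{14}$$

*where the transform of $e^{\lambda_ns}$ is read as $1/(\lambda-\lambda_n)$ also when $\lambda<\lambda_n$.*

The growth rates of $U$ are thus the Regge trajectories at energy $E$. The SSE has a bound state of energy $E$ and angular momentum $l\ge0$ if and only if the term $e^{(l+1/2)s}$ is present. Its coefficient gives the wave functions.

### B. Second form

We now take $E>M$. Define $k>0$ by $E=E_1+E_2$ with $E_i=\sqrt{k^2+m_i^2}$, and let $Z=2E_1E_2/E$. Since $\omega_i^2-E_i^2=p^2-k^2$ for both particles,

$$\frac1{\omega_1+\omega_2-E}=\frac1{2E}\left[\frac{(\omega_1+E_1)(\omega_2+E_2)}{p^2-k^2}-1\right]=\frac Z{p^2-k^2}+\int_0^\infty\frac{w(\mu)\,d\mu}{p^2+\mu^2}.\tag{15}$$

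The last step is Cauchy's theorem in the $p^2$ plane cut along the negative axis, where the function has one pole and decays like $1/|p|$. The discontinuity across the cut gives

$$w(\mu)=\frac{\mu}{\pi E\,(\mu^2+k^2)}\left[E_2(\mu^2-m_1^2)_+^{1/2}+E_1(\mu^2-m_2^2)_+^{1/2}+\big((m_1^2-\mu^2)(\mu^2-m_2^2)\big)_+^{1/2}\right].\tag{16}$$

For real $\zeta\ne0$ we define

$$q(\zeta)=\int_0^\infty w(\mu)J_0(\mu\sqrt\zeta)\,d\mu\quad(\zeta>0),\qquad q(\zeta)=-ZJ_0(k\sqrt{-\zeta})\quad(\zeta<0).$$

The function $w$ has bounded variation and $J_0$ has a bounded primitive. An integration by parts gives $|q(\zeta)|\le C/\sqrt\zeta$ for $\zeta>0$, and the same bound when the integral is truncated. For $\zeta<0$ we have $|q|\le Z$.

Arguing as for Eq. (7), we find that the principal value of $(T_\lambda-E)^{-1}$ has the kernel

$$G^P_\lambda=\frac Zk\,\hat\jmath(kr_<)\,\hat n(kr_>)+G^c_\lambda,\qquad G^c_\lambda=\frac{\sqrt{rr'}}2\int_d^\infty e^{-\lambda s}q(\sigma^2)\,ds.\tag{17}$$

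The first term is a bounded function. The second is the kernel of a multiplier of size $O(1/(1+p))$, which maps $L^2$ into $H^1$.

In this subsection and in Sec. III we assume

$$|V(r)|\le\frac C{r(1+r)},\tag{18}$$

with no restriction on $C$. This includes square wells and the Yukawa, Hulthén and Woods–Saxon potentials.

As usual, scattering states are defined by the Lippmann–Schwinger equation. A *standing wave* is a real bounded function $u$, with $Vu\in L^1\cap L^2$, such that for some constant $A$

$$u=A\,\hat\jmath(kr)-G^P_\lambda Vu.\tag{19}$$

Put $B=-(Z/k)\int\hat\jmath\,Vu\,dr$. At infinity,

$$u=A\sin(kr-l\pi/2)+B\cos(kr-l\pi/2)+o(1).$$

If $\tilde u$ is a standing wave for a second potential $\tilde V$, the symmetry of $G^P_\lambda$ gives

$$\int_0^\infty(\tilde V-V)\,u\,\tilde u\,dr=\frac kZ\,(\tilde AB-A\tilde B).\tag{20}$$

Taking $\tilde V=V$ shows that all pairs $(A,B)$ belonging to one potential and one $l$ are proportional. Their common direction $(\cos\delta_l,\sin\delta_l)$ defines the phase shift modulo $\pi$.

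We remove a term of rank one by setting $G_\lambda=G^P_\lambda-(Z/k)\hat\jmath(kr)\hat n(kr')$, and consider

$$u=c_l\,\hat\jmath(kr)-G_\lambda Vu,\qquad c_l=(2l+1)!!\,/\,k^{l+1}.\tag{21}$$

By Eq. (5), $G_\lambda$ is given by the same integral as $G^c_\lambda$, with the lower limit $d$ replaced by $x'-x$. Shifting this limit to zero gives

$$\left(\frac{r'}r\right)^{\lambda+1/2}G_\lambda(r,r')=\int_0^\infty e^{-\lambda s}N(r,r';s)\,ds,\qquad N=\frac{r'}2\,q\Big((1-e^{-s})(r'^2e^s-r^2)\Big).\tag{22}$$

Only $s\ge0$ occurs here, although $G_\lambda$ connects all distances. This is the triangular property that we need.

The free solution has a similar representation, which follows by expanding in powers of $r$:

$$c_l\,\hat\jmath(kr)=r^{l+1}\left(1+\int_0^\infty e^{-\lambda s}\,b(r,s)\,ds\right),\qquad b=\partial_sJ_0\big(kr\sqrt{1-e^{-s}}\big).\tag{23}$$

Our second equation is then

$$K(r,s)=b(r,s)-\int_0^\infty N(r,r';s)V(r')\,dr'-\int_0^sdt\int_0^\infty N(r,r';s-t)V(r')K(r',t)\,dr'.\tag{24}$$

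To solve it, let $v(r)=r^{-1/2}+r^{1/2}$. We show in Appendix B that

$$\int_0^\infty|N(r,r';s)V(r')|\,v(r')\,dr'\le C\,v(r)\,(1+s^{-1/2}).\tag{25}$$

Also $|b|\le Cr^{1/2}s^{-3/4}$, because $|J_1(y)|\le Cy^{-1/2}$. Since $v\ge2$, the inhomogeneous term of Eq. (24) is bounded by $Cv(r)(1+s^{-3/4})$.

Each iteration convolves this bound with $C(1+s^{-1/2})$. The Laplace transform of the latter at $\beta$ is less than $\frac12$ for all $\beta\ge\beta_0$, with some $\beta_0\ge1$. The iteration therefore converges, and

$$|K(r,s)|\le v(r)\,\eta(s),\qquad\int_0^\infty e^{-\beta s}\eta(s)\,ds\le C\beta^{-1/4}\quad(\beta\ge\beta_0).\tag{26}$$

*For every $l$ with $l+\frac12\ge\beta_0$, the function*

$$u_l(r)=r^{l+1}\left(1+\int_0^\infty e^{-(l+1/2)s}K(r,s)\,ds\right)\tag{27}$$

*is a nonzero standing wave of the SSE.*

Indeed, the Laplace transform of Eq. (24) is Eq. (21), all integrals being absolutely convergent. Equation (21) excludes $u_l=0$. Appendix B shows that $u_l$ is bounded and that $Vu_l\in L^1\cap L^2$. Equation (19) then holds with $A=c_l+(Z/k)\int\hat n\,Vu_l\,dr$.

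For a bounded potential of finite range, the finitely many remaining values of $l$ are reached by analytic continuation (Appendix B).

## III. ANALYTICAL RESULTS

We apply the second form to the inverse problem. Fix the masses and one energy $E>M$. Let $\mathcal L$ be any set of positive integers with $\sum_{l\in\mathcal L}1/l=\infty$.

*Let $V$ and $\tilde V$ satisfy Eq. (18) and coincide beyond some radius $R$. If $\delta_l=\tilde\delta_l$ modulo $\pi$ for all $l\in\mathcal L$, then $V=\tilde V$ almost everywhere.*

*For any two potentials of finite range satisfying Eq. (18), the smallest $a_*\ge0$ such that $V=\tilde V$ almost everywhere on $(a_*,\infty)$ is*

$$a_*=\frac2{ek}\,\limsup_{l\to\infty,\ l\in\mathcal L}\;l\,\big|\sin(\delta_l-\tilde\delta_l)\big|^{1/(2l)}.\tag{28}$$

No smallness, sign or smoothness is required. The reduction to a moment problem used below follows the Schrödinger case [5–7], for which a formula of the type (28), with $\tilde V=0$, appears in Ref. [17].

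We need the theorem on bounded moments of Mikusiński and Ryll-Nardzewski [18]. Let $\beta_n>0$, $\inf(\beta_{n+1}-\beta_n)>0$ and $\sum1/\beta_n=\infty$. If $\varphi$ is integrable on a finite interval $(1,y_0)$ and the numbers $\int_1^{y_0}y^{\beta_n}\varphi(y)\,dy$ are bounded, then $\varphi=0$ almost everywhere.

Put $D=\tilde V-V$ and $\mathcal K=K+\tilde K+K*\tilde K$, where the convolution is in $s$. By Eq. (26), $|\mathcal K|\le v(r)^2\eta_2(s)$ for a function $\eta_2$ with $\int_0^\infty e^{-\beta s}\eta_2\,ds\le C\beta^{-1/4}$. We multiply the two representations (27) and substitute $t=re^{-s/2}$. This gives

$$I_l:=\int_0^RD\,u_l\tilde u_l\,dr=\int_0^Rt^{2l+1}\chi(t)\,dt,\tag{29}$$

$$\chi(t)=tD(t)+\frac2t\int_t^RrD(r)\,\mathcal K\big(r,2\ln(r/t)\big)\,dr.\tag{30}$$

The function $\chi$ does not depend on $l$, and $t^{2\beta_0}\chi$ is integrable.

Suppose that $I_l=O(a^{2l})$ along $\mathcal L$ for some $a\in(0,R)$. The part $t<a$ of the last integral in Eq. (29) is also $O(a^{2l})$. Hence the numbers $\int_a^R(t/a)^{2l+1}\chi\,dt$ are bounded along $\mathcal L$, and $\chi=0$ almost everywhere on $(a,R)$.

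On this interval the two terms of Eq. (30) therefore have equal absolute values. Multiplying by $t^{2\beta}$ and integrating, we find

$$\int_a^Rt^{2\beta+1}|D(t)|\,dt\le C\beta^{-1/4}\,\max_{[a,R]}v^2\int_a^Rr^{2\beta+1}|D(r)|\,dr .$$

For large $\beta$ this forces $D=0$ almost everywhere on $(a,R)$.

If the phase shifts agree on $\mathcal L$, Eq. (20) gives $I_l=0$ for all large $l\in\mathcal L$. Then $a$ is arbitrary, and the first statement follows.

In general, Eqs. (26) and (27) give $|I_l|\le Ca_*^{2l}$. Together with the argument above, this shows that

$$\limsup_{l\to\infty,\ l\in\mathcal L}|I_l|^{1/(2l)}=a_* .$$

It remains to normalize the waves when both potentials vanish for $r>R$. For $r\le R$, the power series of the Bessel functions and Eq. (26) give, uniformly in $l$,

$$|\hat\jmath(kr)|\le C\,\frac{r^{l+1}}{c_l},\qquad|\hat n(kr)|\le C\,\frac{c_l\,r^{-l}}{l},\qquad|Vu_l|\le Cr^{l-1/2}.$$

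Hence $A=c_l(1+O(1/l))$ and $B=O(R^{2l}/c_l)=o(c_l)$, and likewise for $\tilde A$ and $\tilde B$. Equation (20) becomes

$$\sin(\delta_l-\tilde\delta_l)=\frac{Z}{k\,c_l^2}\,I_l\,\big(1+o(1)\big).$$

Since $c_l^{1/l}\sim2l/(ek)$, this proves Eq. (28).

The kinetic energy has entered Secs. II B and III only through a decomposition of the form (15), with $w$ of bounded variation and the last term of size $O(1/(1+p))$. The operator $(p^2+m^2)^\alpha$, with $m\ge0$ and $\frac12\le\alpha<1$, has such a decomposition for $E>m^{2\alpha}$. In that case

$$w(\mu)=\frac{2\mu}{\pi}\,\frac{y\sin\pi\alpha}{|ye^{i\pi\alpha}-E|^2},\qquad y=(\mu^2-m^2)_+^\alpha .$$

Both statements therefore hold for these fractional Schrödinger equations as well.

## IV. SUMMARY

For arbitrary masses, including zero, we have replaced the partial-wave integral equations of the SSE by equations of Volterra type in the variable conjugate to $l+\frac12$.

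- For bound states,
$$U(r,r';s)=g(r,r';s)+\int_0^sdt\int_0^\infty d\rho\;g(r,\rho;s-t)\big(E-V(\rho)\big)U(\rho,r';t),$$
with the elementary kernel (7). The iteration converges for every locally bounded potential. Under the conditions (11), $U$ gives the resolvent and the bound states at energy $E$ in every partial wave.

- For scattering states,
$$u_l(r)=r^{l+1}\left(1+\int_0^\infty e^{-(l+1/2)s}K(r,s)\,ds\right)$$
for all sufficiently large $l$, where $K$ solves Eq. (24) and does not depend on $l$.

The second form implies that the phase shifts at one energy, on any set of angular momenta with $\sum1/l=\infty$, determine a central potential of finite range. The same holds for a potential obeying Eq. (18) whose tail is known. Noncentral potentials, and scattering by an unscreened Coulomb tail, are not covered.

## APPENDIX A

We prove Eqs. (13) and (14). Write $W=E-V$ and $\lambda_*=\pi\kappa/8$, and let $W_\pm\ge0$ be the positive and negative parts of $W$.

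**1. The operators $H_\lambda$.** Hardy's inequality $h_\lambda\ge\lambda^2/r^2$ and the operator monotonicity of the square root give

$$T_\lambda\ge\frac{2\lambda}r,\qquad T_{\lambda'}\le T_\lambda\le\frac\lambda{\lambda'}\,T_{\lambda'}\quad(\lambda'<\lambda).\tag{A1}$$

With Kato's inequality $|\vec p\,|\ge2/(\pi r)$ [16,19], we get $T_\lambda\ge(4/\pi)\min(1,2\lambda)/r$. For $\lambda>\lambda_*$ it follows that $\kappa/r\le b_1T_\lambda$ with some $b_1<1$. Thus $H_\lambda$ is defined as a form sum, on a form domain $Q$ independent of $\lambda$.

By Eq. (11), for some $\epsilon>0$ and $R$,

$$W\le M-\epsilon+w_0,\qquad w_0=(\kappa/r+C)\,\theta(R-r).$$

Let $\Pi$ be the spectral projection of $h_\lambda$ on $[0,p_0^2]$. For large $p_0$,

$$(1-\Pi)w_0(1-\Pi)\le(b_1T_\lambda+C)(1-\Pi)\le T_\lambda-M.$$

The Hankel transformation shows that $w_0^{1/2}\Pi$ is Hilbert–Schmidt. Hence $H_\lambda-E\ge\epsilon$ up to a relatively compact form, and $E$ lies below the essential spectrum.

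Moreover $W_+\le(M-\epsilon)_++C/r$ and $T_\lambda\ge M$. By Eq. (A1) there are $\Lambda\ge1$ and $b_2<1$ such that

$$W_+\le b_2T_\lambda\qquad(\lambda\ge\Lambda).\tag{A2}$$

In particular, $H_\lambda-E$ is invertible for $\lambda\ge\Lambda$.

The form of $H_\lambda$ is analytic in $z=\lambda^2$. To see this, put $X=h_\lambda+m_i^2$ and $R_\xi=(X+\xi^2)^{-1}$. Then

$$\sqrt{X+\zeta r^{-2}}-\sqrt X=\frac{2\zeta}\pi\int_0^\infty\xi^2R_\xi r^{-1}\left(1+\zeta r^{-1}R_\xi r^{-1}\right)^{-1}r^{-1}R_\xi\,d\xi .$$

From $r^{-2}\le X/z$ we have

$$\|r^{-1}R_\xi r^{-1}\|\le\frac1z,\qquad\int_0^\infty\xi^2\|r^{-1}R_\xi u\|^2d\xi\le\frac\pi{4z}\langle u,\sqrt X\,u\rangle .$$

The expansion in $\zeta$ therefore converges in form norm for $|\zeta|<z$.

**2. Truncated potentials.** Let $W_j$ equal $W$ on $[1/j,j]$ and vanish elsewhere, with $j$ so large that this interval contains the support of $f$. Let $\Phi_j$ be the function (12) computed with $W_j$ in place of $W$.

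The kernel (7) defines a Hilbert–Schmidt operator $S(\lambda)$ on $L^2(1/j,j)$, holomorphic for $\operatorname{Re}\lambda>0$. Since $r|W_j|$ is bounded, Eq. (10) allows a termwise Laplace transformation for large $\lambda$:

$$\lambda\int_0^\infty e^{-\lambda s}\Phi_j\,ds=F_j(\lambda):=\langle f,S(1-W_jS)^{-1}f\rangle .\tag{A3}$$

For real $\lambda\ge\Lambda$, Eq. (A2) makes $T_\lambda-W_j$ coercive on the space completed in the norm $\|u\|_T=\langle u,T_\lambda u\rangle^{1/2}$. So $1-W_jS$ is injective, hence invertible. We have $F_j=\langle f,u_j\rangle$, where $(T_\lambda-W_j)u_j=f$. Using Eq. (A1),

$$(1-b_2)\|u_j\|_T^2+\int(W_j)_-\,u_j^2\,dr\le F_j(\lambda)\le(2\lambda)^{-1/2}\|r^{1/2}f\|\,\|u_j\|_T.\tag{A4}$$

Thus $0\le F_j\le C/\lambda$, uniformly in $j$.

By the analytic Fredholm theorem, $F_j$ is meromorphic in $z\notin(-\infty,0]$. With $\varphi=(1-W_jS)^{-1}f$,

$$F_j=\langle\varphi,S\varphi\rangle-\langle S\varphi,W_jS\varphi\rangle .$$

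The second term is real. By Eqs. (4) and (6), the first is a positive superposition of expectation values of $(-\partial_x^2+\mu^2e^{2x}+z)^{-1}$. Hence $\operatorname{Im}F_j\le0$ for $\operatorname{Im}z>0$, which also excludes nonreal poles.

So $F_j$ is holomorphic for $z\notin(-\infty,\Lambda^2]$, is nonnegative for $z>\Lambda^2$, and tends to zero as $z\to+\infty$. By the characterization of Stieltjes functions [20, Chap. 7], there is a positive measure $\nu_j$ on $[-\Lambda^2,\infty)$ such that

$$F_j=\int\frac{d\nu_j(\tau)}{\lambda^2+\tau},\qquad\Phi_j(s)=\int\frac{1-\cos(s\sqrt\tau)}\tau\,d\nu_j(\tau).\tag{A5}$$

The second formula follows from the first by Eq. (A3) and the uniqueness of Laplace transforms.

**3. Removal of the truncation.** Fix $\lambda\ge\Lambda$. By Eqs. (A2) and (A4), $\|u_j\|_T$ and $\||W_j|^{1/2}u_j\|$ are bounded. Any weak limit $u$ has finite $\|u\|_T$ and finite $\int|W|u^2dr$.

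Such a limit is also in $L^2$. This is immediate if $M>0$. If $M=0$, it follows from Eq. (A1) and from $W\le-\epsilon$ at large $r$. Thus $u\in Q$, and testing against $Q$ gives $(H_\lambda-E)u=f$. Therefore $F_j\to\langle f,(H_\lambda-E)^{-1}f\rangle$.

The measures $d\nu_j/(\tau+2\Lambda^2)$ have bounded total mass. For $\lambda\ge\Lambda$, their mass on $\tau>\lambda^2$ is at most $2F_j(\lambda)\le C/\lambda$. A subsequence therefore converges against bounded continuous functions.

For fixed $s$ we have $\Phi_j(s)=\Phi_f(s)$ when $j$ is large, since Eq. (9) involves only a compact interval of distances. Passing to the limit in Eq. (A5), we obtain a positive measure $\nu$ with

$$\langle f,(H_\lambda-E)^{-1}f\rangle=\int\frac{d\nu(\tau)}{\lambda^2+\tau}\quad(\lambda>\Lambda),\qquad\Phi_f(s)=\int\frac{1-\cos(s\sqrt\tau)}\tau\,d\nu(\tau).\tag{A6}$$

**4. Continuation to small $\lambda$.** By step 1, $H_{\sqrt z}-E:Q\to Q^*$ is an analytic Fredholm family in a complex neighborhood of $(\lambda_*^2,\infty)$. Its inverse $\mathcal R(z)$ is meromorphic there. The real poles $\lambda_n^2$ are exactly the points where $E$ is an eigenvalue. They are isolated and smaller than $\Lambda^2$, so finitely many exceed $\lambda_0^2$.

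The first identity in Eq. (A6) continues to nonreal $z$. By Stieltjes inversion, the part of $\nu$ on $\tau<-\lambda_*^2$ consists of point masses at $-\lambda_n^2$. Hence the identity holds for all $\lambda>\lambda_*$ other than the $\lambda_n$.

Since $f$ is arbitrary, the poles of $\mathcal R$ are simple. Their residues $P_n$ satisfy $\langle f,P_nf\rangle=\nu(\{-\lambda_n^2\})\ge0$.

The relation $(H_{\sqrt z}-E)\mathcal R(z)=1$ shows that the range of $P_n$ lies in the eigenspace. Conversely, for an eigenfunction $u$, let $z\to\lambda_n^2$ in $u=\mathcal R(z)(H_{\sqrt z}-H_{\lambda_n})u$. This gives $u=P_n(\partial_zH)u$, so the range is the whole eigenspace. We can therefore write $P_n=2\lambda_n^2\sum_j|u_{nj}\rangle\langle u_{nj}|$ for a suitable real basis.

In the second identity of Eq. (A6), each point mass contributes $\langle f,P_nf\rangle(\cosh\lambda_ns-1)/\lambda_n^2$. For $\tau\ge-\lambda_0^2$ the integrand lies between $0$ and $(\cosh\lambda_0s-1)/\lambda_0^2$, and for $\tau>1$ it is at most $2/\tau$. This part of the integral is thus $O(e^{\lambda_0s})$, which proves Eq. (13). Transforming the two parts separately gives Eq. (14).

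## APPENDIX B

We first prove Eq. (25). By Eq. (18), $|V|v\le Cr^{-3/2}$. Put $r_0=re^{-s/2}$.

For $r'<r_0$ we have $|N|\le Zr'/2$, and this region contributes at most $Cr^{1/2}$. For $r'>r_0$ we have $|N|\le Cr'[(e^s-1)(r'^2-r_0^2)]^{-1/2}$, and the contribution is at most

$$\frac C{\sqrt{e^s-1}}\int_{r_0}^\infty\frac{dr'}{\sqrt{r'(r'^2-r_0^2)}}=\frac{C'e^{s/4}}{\sqrt{r\,(e^s-1)}}\le\frac{C'}{\sqrt{rs}} .$$

The sum of the two bounds gives Eq. (25).

Next we show that $u_l$ is bounded. Equations (26) and (27) give $|u_l|\le Cr^\lambda(1+r)$, with $\lambda\ge1$. Suppose that $|u_l|\le Cr^a$ for $r\ge1$, where $0<a\le\lambda+1$. Then $|Vu_l|\le Cr^{a-2}$ for all $r$.

The bound on $q$ gives

$$|G^c_\lambda|\le C\int_d^\infty\frac{e^{-\lambda s}\,ds}{\sqrt{2(\cosh s-\cosh d)}}=C\,Q_{\lambda-1/2}(\cosh d).\tag{B1}$$

This Legendre function is logarithmic at $d=0$ and is $O(e^{-(\lambda+1/2)d})$ at infinity. Since $|a-1|<\lambda+\frac12$, scaling gives $G^c_\lambda Vu_l=O(r^{a-1})$.

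The rest of $G_\lambda$ is $Z$ times the kernel (5). For $r\ge1$ it contributes $O(1+\int_1^rr'^{a-2}dr')$, because $\hat n\,Vu_l=O(r^{-1/2})$ at the origin.

By Eq. (21), $a$ can thus be replaced by any positive number larger than $a-1$, and $u_l$ is bounded as soon as $a<1$. Starting from $a=\lambda+1$, this takes finitely many steps. Then $Vu_l$ is bounded and is $O(r^{-2})$ at infinity, as required.

Finally, let $V$ be bounded and vanish for $r>R$. Equations (25) and (26) then hold on $(0,R)$ with $v=1$. For $y=u/r^{\lambda+1/2}$, Eq. (21) becomes an equation on $L^2(0,R)$ with the kernel (22).

By Eq. (B1), this kernel is bounded apart from a logarithm at $r=r'$. It is therefore Hilbert–Schmidt and holomorphic for $\operatorname{Re}\lambda>0$, and its norm tends to zero as $\lambda\to+\infty$. The analytic Fredholm theorem continues Eq. (27) meromorphically to $\operatorname{Re}\lambda>0$.

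At any $\lambda=l+\frac12$, the leading Laurent coefficient is nonzero and solves Eq. (21), without the term $c_l\hat\jmath$ if there is a pole. Extended to $r>R$ by that equation, it is a standing wave.
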